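\documentclass{article}
\usepackage{amsmath,amssymb}

\def\imp{\rightarrow}
\newcommand{\prof}[2]{\langle #1\rangle_{#2}}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{example}{\medskip\noindent{\em Example.}}{\medskip}
\newenvironment{remark}{\medskip\noindent{\em Remark.}}{\medskip}
\newenvironment{proof}{\noindent{\em Proof.}}{$\Box$\medskip}

\begin{document}

\title{Profiles, repetitions and the decidability of\\ positive minimal predicate logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mints' theorem that provability of positive
formul\ae\ is decidable in minimal predicate logic. The proof takes place
in the ordinary sequent calculus. With each sequent we associate a profile
of the formula to be proved, taken from a finite set, and we show that no
profile is repeated along a branch of a smallest derivation. This gives an
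explicit bound on the height of derivations. The same argument covers
intuitionistic logic with all its connectives and quantifiers. The known
consequences for simple type theory and system F follow.
\end{abstract}

\section*{Introduction}

Minimal propositional logic is decidable for a simple reason. A cut-free
derivation of a formula $E$ contains only subformul\ae\ of $E$, so, if
contexts are sets, its sequents range over a finite set. In a smallest
derivation no sequent is repeated along a branch, and the height is
therefore bounded \cite{Kleene}.

This argument breaks down when $E$ contains quantifiers, even if they all
occur positively, because eigenvariables supply infinitely many
formul\ae. Here is an example from \cite{DJ}. Let $H$ be the formula
$(\forall x\,(P(x)\imp Q))\imp Q$. The search for a derivation of
$H\imp Q$ goes through the sequents
$$H\vdash Q\qquad H,P(x_1)\vdash Q\qquad H,P(x_1),P(x_2)\vdash Q\qquad\dots$$
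which are all different. Yet the third is no easier to prove than the
second: identifying $x_2$ with $x_1$ turns a derivation of the one into a
derivation of the other. What has to be shown is that such a repetition
occurs on every sufficiently long branch.

Mints \cite{Mints} established the decidability of the positive fragment of
intuitionistic logic by bounding the number of variables needed in a
derivation. Dowek and Jiang \cite{DJ} gave another proof for minimal logic,
and Rummelhoff \cite{Rummelhoff} obtained a similar result for system F.
(For \cite{Mints} and \cite{Rummelhoff} we rely on the accounts given in
\cite{DJ,SUZ}.) The proof closest to ours is that of Dowek and Jiang. They
introduce a calculus LJB, whose contexts contain nested brackets that bind
variables and are normalized by a rewrite system. They prove it sound and
complete through a translation to ordinary sequents. They then bound the
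nesting of brackets by an analysis of scopes.

In this paper we show that none of these steps is needed. Instead of
bringing a sequent to a normal form, we {\em evaluate the formula $E$ in
the sequent}. We record whether $E$ is a hypothesis and whether it is the
goal, and we do the same recursively for its components, keeping at a
quantifier only the set of the results obtained for the instances. The
outcome, the {\em profile} of $E$, belongs to a finite set by construction.
An induction with two cases shows that, when $E$ has the same profile in
two sequents of a derivation, a substitution maps one into the other. The
propositional argument then goes through. We need no auxiliary calculus,
no convention on the names of variables, and no description of the
sequents that may occur in a derivation.

The ingredients have well-known ancestors. Profiles are a variant of the
types of Fra\"\i ss\'e \cite{Fraisse} and Hintikka \cite{Hintikka}, and
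Proposition \ref{matching} is the ``forth'' half of a back-and-forth
argument. The sets nested in a profile play the part of the brackets of
\cite{DJ}, where the identification of eigenvariables is also used. A
related fact is that graphs of bounded tree-depth fall into finitely many
classes under homomorphic equivalence \cite{NO}. No result of these papers
is used in the proof.

The proof occupies Sections \ref{positive} to \ref{decidability}. Section
\ref{intuitionistic} extends it to full intuitionistic logic, a case
covered by Mints but not by \cite{DJ}. Section \ref{applications} recovers
the applications given in \cite{DJ}.

\section{Positive formul\ae}
\label{positive}

Terms are built from variables and function symbols. Formul\ae\ are built
from atomic formul\ae\ with $\imp$ and $\forall$, and are taken up to the
renaming of bound variables. They need not be closed. A {\em sequent}
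$\Gamma\vdash G$ consists of a finite set $\Gamma$ of formul\ae, the
{\em hypotheses}, and a formula $G$, the {\em goal}.

\begin{definition}[Positive and negative formul\ae]
Positive formul\ae\ $A^+$ and negative formul\ae\ $A^-$ are generated by
$$A^+ = P\mid A^-\imp A^+\mid\forall x\,A^+\qquad\qquad
  A^- = P\mid A^+\imp A^-$$
where $P$ is atomic. A sequent is {\em positive} if its hypotheses are
negative and its goal is positive.
\end{definition}

\begin{definition}[The calculus LJ$^+$]
$$\frac{\Gamma\vdash A_1\quad\dots\quad\Gamma\vdash A_n}{\Gamma\vdash P}\;L{\imp}
\qquad
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\imp B}\;R{\imp}
\qquad
\frac{\Gamma\vdash A}{\Gamma\vdash\forall x\,A}\;R\forall$$
In $L{\imp}$, $P$ is atomic, $n\geq 0$, and $A_1\imp\dots\imp A_n\imp P$
belongs to $\Gamma$. In $R\forall$, the variable $x$ is not free in
$\Gamma$.
\end{definition}

As in \cite{DJ}, we start from the standard fact that a positive sequent
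is provable in minimal logic if and only if it is derivable in LJ$^+$.
Indeed, every provable sequent has a long normal proof in natural
deduction (see \cite{Prawitz,TS}). A negative hypothesis has the form
$A_1\imp\dots\imp A_n\imp P$ with the $A_i$ positive, so the three rules
describe exactly the long normal proofs of positive sequents. Since
$A_1,\dots,A_n\vdash G$ is provable exactly when
$\vdash A_1\imp\dots\imp A_n\imp G$ is, it is enough to consider sequents
$\vdash E$.

The {\em size} of a derivation is its number of nodes. Its {\em height} is
the largest number of nodes on a branch.

A {\em substitution} is a map from variables to variables, not necessarily
injective, that moves finitely many of them. It acts on formul\ae\ without
capture. We write $\sigma[x\mapsto z]$ for the substitution that sends $x$
to $z$ and agrees with $\sigma$ elsewhere. The {\em instances} of
$\forall x\,A$ are the formul\ae\ $A[z/x]$, where $z$ is any variable.
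Recall that $\sigma(\forall x\,A)=\forall z\,(\sigma[x\mapsto z]A)$
whenever $z$ is not free in $\sigma(\forall x\,A)$. Consequently,
\begin{equation}
\label{instances}
\mbox{the instances of $\sigma(\forall x\,A)$ are the formul\ae\
$\sigma[x\mapsto z]A$, for $z$ any variable.}
\end{equation}

The following property is standard.

\begin{proposition}[Substitution and weakening]
\label{substitution}
If $\Gamma\vdash G$ has a derivation and $\sigma\Gamma\subseteq\Delta$,
then $\Delta\vdash\sigma G$ has a derivation of the same size and height.
\end{proposition}

\begin{proof}
By induction on the derivation. If the last rule is $L{\imp}$ or
$R{\imp}$, apply the induction hypothesis to the premises with the same
$\sigma$, then the same rule. If it is $R\forall$, with $G=\forall x\,A$
and $x$ not free in $\Gamma$, choose $z$ free neither in $\Delta$ nor in
$\sigma G$, and let $\tau=\sigma[x\mapsto z]$. Then
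$\tau\Gamma=\sigma\Gamma\subseteq\Delta$. The induction hypothesis gives
$\Delta\vdash\tau A$, and $R\forall$ gives
$\Delta\vdash\forall z\,\tau A$, which is $\Delta\vdash\sigma G$.
\end{proof}

\section{Profiles}
\label{profiles}

\begin{definition}[Status and profile]
Let $S$ be a sequent and $A$ any formula. The {\em status}
$s_S(A)\in\{0,1\}^2$ is the pair of bits telling whether $A$ is a
hypothesis of $S$ and whether $A$ is the goal of $S$. The {\em profile}
$\prof{A}{S}$ is defined by induction on the number of connectives and
quantifiers of $A$:
\begin{align*}
\prof{P}{S} &= s_S(P)\qquad\mbox{if $P$ is atomic,}\\
\prof{A\imp B}{S} &= \bigl(s_S(A\imp B),\ \prof{A}{S},\ \prof{B}{S}\bigr),\\
\prof{\forall x\,A}{S} &= \bigl(s_S(\forall x\,A),\
   \{\prof{A[z/x]}{S}\mid z\mbox{ a variable}\}\bigr).
\end{align*}
\end{definition}

The last clause does not depend on the name of the bound variable. It
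forgets which instances have a given profile, and how many do.

\begin{proposition}[Finiteness]
\label{finite}
Let
$$N(P)=4,\qquad N(A\imp B)=4\,N(A)\,N(B),\qquad
  N(\forall x\,A)=4\cdot 2^{N(A)}.$$
As $S$ ranges over all sequents, $\prof{A}{S}$ takes at most $N(A)$ values.
\end{proposition}

\begin{proof}
Let $\Pi(P)=\{0,1\}^2$, $\Pi(A\imp B)=\{0,1\}^2\times\Pi(A)\times\Pi(B)$
and $\Pi(\forall x\,A)=\{0,1\}^2\times\mathcal{P}(\Pi(A))$. The set
$\Pi(A)$ has $N(A)$ elements and does not depend on the terms occurring in
$A$, so $\Pi(A[z/x])=\Pi(A)$. By induction, $\prof{A}{S}\in\Pi(A)$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}[Matching]
\label{matching}
Let $S=(\Gamma\vdash G)$ occur in a derivation of $\vdash E$, and let
$S'=(\Gamma'\vdash G')$ be a sequent such that
$\prof{E}{S}=\prof{E}{S'}$. Then there is a substitution $\sigma$ such
that $\sigma\Gamma\subseteq\Gamma'$ and $\sigma G=G'$.
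\end{proposition}

\begin{proof}
The sequents $S$ and $S'$ remain fixed throughout. Say that $\sigma$
{\em matches} a formula $A$ if $\prof{A}{S}=\prof{\sigma A}{S'}$. We show,
going up from the root, that for each sequent of the derivation some
substitution matches all its formul\ae. At the root, the identity matches
$E$ by assumption. Suppose that $\sigma$ matches all the formul\ae\ of the
conclusion of a rule.
\begin{itemize}
\item The rule is $L{\imp}$ or $R{\imp}$. By the definition of profiles, a
substitution that matches $A\imp B$ matches $A$ and $B$. Hence $\sigma$
matches all the formul\ae\ of the premises.

\item The rule is $R\forall$, with conclusion $\Delta\vdash\forall x\,A$
and premise $\Delta\vdash A$. As $A$ is an instance of $\forall x\,A$, the
profile $\prof{A}{S}$ belongs to the second component of
$\prof{\forall x\,A}{S}$, and thus to that of
$\prof{\sigma(\forall x\,A)}{S'}$. By (\ref{instances}), there is a
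variable $z$ such that $\sigma[x\mapsto z]$ matches $A$. As $x$ is not
free in $\Delta$, this substitution still matches the formul\ae\ of
$\Delta$.
\end{itemize}
In particular, some $\sigma$ matches all the formul\ae\ of $S$ itself. A
profile includes a status, so $s_S(A)=s_{S'}(\sigma A)$ for each of these
formul\ae. Thus $\sigma$ sends the hypotheses of $S$ to hypotheses of $S'$,
and the goal of $S$ to the goal of $S'$.
\end{proof}

\begin{example}
Take $E=H\imp Q$ as in the introduction, and let $S_k$ be the sequent
$H,P(x_1),\dots,P(x_k)\vdash Q$. Among the formul\ae\ examined in
$\prof{E}{S_k}$, only the $P(z)$ have a status that depends on $k$. For
every $k\geq 1$, some of them are hypotheses and the others are not, so the
set recorded at the quantifier consists of the same two elements. Hence
$\prof{E}{S_2}=\prof{E}{S_1}$. The substitution that sends $x_2$ to $x_1$
maps $S_2$ into $S_1$.
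\end{example}

\section{Decidability}
\label{decidability}

\begin{proposition}[Bound on the height]
\label{height}
If $\vdash E$ is derivable in LJ$^+$, it has a derivation of height at
most $N(E)$.
\end{proposition}

\begin{proof}
Take a derivation of least size, and suppose that a branch has more than
$N(E)$ nodes. By Proposition \ref{finite}, it carries a sequent $S$
strictly above a sequent $S'$ with $\prof{E}{S}=\prof{E}{S'}$. By
Propositions \ref{matching} and \ref{substitution}, $S'$ has a derivation
of the same size as the subderivation of $S$. Putting it in place of the
subderivation of $S'$ gives a smaller derivation of $\vdash E$, a
contradiction.
\end{proof}

\begin{proposition}[Mints' theorem]
\label{main}
Provability of positive formul\ae\ in minimal predicate logic is decidable.
\end{proposition}

\begin{proof}
Compute $N(E)$ and search, from the root up, for a derivation of
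$\vdash E$ of height at most $N(E)$. A sequent is the conclusion of only
finitely many rule instances, apart from the choice of the eigenvariable
in $R\forall$. One such choice is enough, since by Proposition
\ref{substitution} any two give premises derivable with the same heights.
The search is therefore finite, and it is complete by Proposition
\ref{height}.
\end{proof}

\begin{remark}
Profiles are computable. In the clause for $\forall x\,A$, all variables
$z$ that are free neither in $S$ nor in $\forall x\,A$ give the same
profile, by symmetry, so only one of them needs to be tried. The search
may thus abandon a branch as soon as the profile of $E$ is repeated. In
the example above, this happens at the latest when $S_2$ is reached. As
there is no other branch, $H\imp Q$ is not provable.
\end{remark}

\begin{remark}
The bound $N(E)$ is a tower of exponentials, with one storey for each
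level of nested quantifiers. We do not claim the doubly exponential
running time mentioned in a remark of \cite{DJ}. The count of sequents
behind that remark appears to overlook that each level of brackets also
costs a power set. The problem has since been shown to be hard for
co-2-{\sc Nexptime} \cite{SUW} and has been conjectured to be
non-elementary \cite{SUW2,SUZ}.
\end{remark}

\section{Extension to intuitionistic logic}
\label{intuitionistic}

Add $\bot$, $\wedge$, $\vee$ and $\exists$ to the language, and read
$\neg A$ as $A\imp\bot$. A formula is now {\em positive} if $\forall$
occurs in it only positively and $\exists$ only negatively. A cut-free
derivation of such a formula uses neither the left rule of $\forall$ nor
the right rule of $\exists$. By cut elimination \cite{Kleene,TS}, a
positive formula $E$ is therefore intuitionistically provable if and only
if $\vdash E$ is derivable with $R{\imp}$, $R\forall$, the axioms
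$\Gamma\vdash G$ where $G\in\Gamma$ or $\bot\in\Gamma$, and the rules
$$\frac{\Gamma\vdash A\quad\Gamma\vdash B}{\Gamma\vdash A\wedge B}
\qquad
\frac{\Gamma\vdash A_i}{\Gamma\vdash A_1\vee A_2}
\qquad
\frac{\Gamma,A,B\vdash G}{\Gamma\vdash G}\ (A\wedge B\in\Gamma)$$
$$\frac{\Gamma,A\vdash G\quad\Gamma,B\vdash G}{\Gamma\vdash G}\ (A\vee B\in\Gamma)
\qquad
\frac{\Gamma\vdash A\quad\Gamma,B\vdash G}{\Gamma\vdash G}\ (A\imp B\in\Gamma)$$
$$\frac{\Gamma,A\vdash G}{\Gamma\vdash G}\
(\exists x\,A\in\Gamma,\ x\mbox{ not free in }\Gamma\vdash G).$$

\begin{proposition}
Provability of positive formul\ae\ in intuitionistic predicate logic is
decidable.
\end{proposition}

\begin{proof}
In the definitions of profiles, $\Pi$ and $N$, treat $\bot$ as an atom,
$\wedge$ and $\vee$ like $\imp$, and $\exists$ like $\forall$. Proposition
\ref{finite} is unchanged.

The axioms and the propositional rules are preserved by substitution and
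weakening. Each formula in a premise of a propositional rule is either a
formula of the conclusion or one of the two immediate components of such a
formula. These rules are thus handled like $L{\imp}$ and $R{\imp}$ in
Propositions \ref{substitution} and \ref{matching}.

In the rule for $\exists$, the only new formula of the premise is an
instance of a formula of the conclusion, at a variable $x$ that is not
free in the conclusion. Changing $\sigma$ at $x$ affects neither $\Gamma$
nor $G$, so this rule is handled like $R\forall$ in both propositions. The
proofs of Section \ref{decidability} now apply as they stand.
\end{proof}

\section{Application to simple type theory and system F}
\label{applications}

The two reductions below are those of \cite{DJ}. Note first that our proof
applies to many-sorted logic: let substitutions preserve sorts, and take
instances at variables of the appropriate sort.

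Minimal simple type theory can be presented in deduction modulo, without
axioms, by a confluent and terminating system of rules rewriting terms and
atomic formul\ae\ \cite{DHK}. This presentation has the cut elimination
property \cite{DW}.

\begin{proposition}
In every theory of minimal deduction modulo with these properties, and in
particular in simple type theory, provability of positive normal
formul\ae\ is decidable.
\end{proposition}

\begin{proof}
Let $E$ be positive and normal. Take a cut-free sequent derivation of
$\vdash E$ in the theory, and replace each formula by its normal form.
Congruent formul\ae\ become equal. Moreover, normalization commutes with
$\imp$ and $\forall$ and creates no free variable. Hence every inference,
except possibly a left rule of $\forall$, becomes an inference of ordinary
predicate logic. Going up from the root, all sequents are then positive,
so that rule never occurs. Thus $E$ is provable in predicate logic. The
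converse is immediate, and Proposition \ref{main} applies.
\end{proof}

For a type $T$ of system F, let $\Phi(T)$ be the formula obtained by
replacing each atomic type $X$ with $\varepsilon(X)$, where $\varepsilon$
is a unary predicate symbol. The type $T$ is positive or negative when
$\Phi(T)$ is.

\begin{proposition}
It is decidable whether a positive type of system F is inhabited.
\end{proposition}

\begin{proof}
By normalization \cite{GLT} and $\eta$-expansion, an inhabited type has a
long normal inhabitant. A variable of negative type
$T_1\imp\dots\imp T_n\imp X$ can be applied to terms, but never to a type.
So, in a context of negative types, a long normal term of positive type is
a term abstraction, a type abstraction, or a variable applied to long
normal terms of positive types. Under $\Phi$, these three cases are the
rules $R{\imp}$, $R\forall$ and $L{\imp}$. Hence a positive type $T$ is
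inhabited if and only if $\vdash\Phi(T)$ is derivable in LJ$^+$, and
Proposition \ref{main} applies.
\end{proof}

\section*{Conclusion}

The decidability of the positive fragment follows from the propositional
argument, once repetitions of sequents are replaced by repetitions of
profiles. The eigenvariable condition, which makes the set of sequents
infinite, is also what makes the matching work: a fresh variable can be
sent wherever the profile requires, without disturbing the choices already
made. The left rule of $\forall$ may use a variable whose image is already
fixed, and this is where the argument stops applying to arbitrary
formul\ae.

\end{document}
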